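\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{center}
{\bf\large A characterization of primitive monomial algebras}\\[5mm]
AMS Subject Classification: 16D60, 16S36, 03E15\\
Keywords: monomial algebras, one-sided primitivity, polynomial identities,\\
context-free languages, analytic sets.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a necessary and sufficient combinatorial condition for a monomial algebra to be right primitive. The field, the set of generators and the set of relations are arbitrary. As a consequence, the theorem of Bell and Pekcagliyan that a prime automaton algebra is primitive or PI extends from regular to context-free languages. We also construct a monomial algebra on two generators that is right primitive but not left primitive, and we show that the primitive monomial algebras on two generators form a complete analytic set.
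\end{abstract}

\section{Introduction}

Let $k$ be a field and let $\Sigma$ be a set, not necessarily finite. A \emph{monomial algebra} is an algebra
$$A\ =\ k\{\Sigma\}/I,$$
where $I$ is a proper ideal of the free algebra generated by words. The words outside $I$ form a basis $L$ of $A$, which we call the \emph{language} of $A$. We ask how one can tell from $L$ whether $A$ has a faithful simple module. Throughout, \emph{primitive} without qualification means both left and right primitive.

Bell and Pekcagliyan \cite{BP} proved that a prime finitely presented monomial algebra is primitive or satisfies a polynomial identity (is PI). Their proof covers all automaton algebras, that is, the case where $\Sigma$ is finite and $L$ is regular. Okni\'nski \cite{Ok1} gave a structural proof in the finitely presented case. This work was motivated by the following problem of Bell and Smoktunowicz \cite{BS}, who had settled the case of quadratic growth.

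\begin{conj}\label{conj}
A finitely generated prime monomial algebra with zero Jacobson radical is primitive or PI.
\end{conj}

A positive answer was published by Okni\'nski \cite{Ok2}; see \cite{Gr,GZ} for the form in which it has been applied. Our results are incompatible with that statement, a point to which we return below.

Our main theorem determines all right primitive monomial algebras. It uses the following notion.

\begin{defn}
A nonempty subset $P$ of $L$ is \emph{right insulated} if for every $w\in L$ there is a finite set $S_w$ of words, each having $w$ as a subword, such that
$$S_wu\cap P\ \neq\ \emptyset\qquad\text{for all } u\in P.$$
It is \emph{left insulated} if the same holds with $uS_w$ in place of $S_wu$.
\end{defn}

Thus one can insert $w$ in front of any word of $P$ without leaving $P$, using one of finitely many prefixes that depend only on $w$. The name is borrowed from the insulators of Handelman and Lawrence \cite{HL}.

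\begin{thm}\label{thm:main}
Let $A\neq k$ be a monomial algebra on any set of generators over any field $k$, and let $L$ be its language. The following are equivalent:
\begin{enumerate}
\item $A$ is right primitive;
\item $L$ has a right insulated subset and $A$ is not PI;
\item $L$ has a right insulated subset, and there is no word $r$ such that every word of $L$ is a subword of a power of $r$.
\end{enumerate}
The same holds with left in place of right.
\end{thm}

In particular, primitivity of a monomial algebra does not depend on the field. Our first application carries the theorem of \cite{BP} one level up the Chomsky hierarchy. It fails at the next level (Remark \ref{rem:direct}).

\begin{cor}\label{cor:cf}
A finitely generated prime monomial algebra whose language is context-free is primitive or PI.
\end{cor}

The criterion in Theorem \ref{thm:main} distinguishes left from right, and it involves an existential quantifier over sets of words. The next two theorems show that neither feature can be removed. The first ring that is primitive on just one side was found by Bergman \cite{Be}, and a finitely generated semigroup algebra with this property is treated in \cite{CDM}. We know of no earlier monomial example.

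\begin{thm}\label{thm:oneside}
Over every field there is a monomial algebra on two generators that is right primitive but not left primitive. Every monomial algebra that is primitive on exactly one side contains a free algebra of rank two, and so has exponential growth if it is finitely generated.
\end{thm}

A \emph{tree} is a set of finite sequences of natural numbers that is closed under taking initial segments. The set of trees and the set of languages on $\{x,y\}$ carry the product topology.

\begin{thm}\label{thm:analytic}
To each tree $T$ one can assign a language on $\{x,y\}$, continuously in $T$, such that over every field the corresponding monomial algebra $A_T$ has the following properties:
\begin{enumerate}
\item $A_T$ is prime, has zero Jacobson radical, and is not PI;
\item if $T$ has an infinite branch, then $A_T$ is primitive;
\item if $T$ has no infinite branch, then $A_T$ is neither left nor right primitive.
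\end{enumerate}
The languages of the primitive (or left primitive, or right primitive) monomial algebras on two generators form a complete analytic set. In particular, this set is not Borel.
\end{thm}

Hence no condition on $L$ that quantifies only over words and integers can characterize primitivity, even among prime semiprimitive algebras that are not PI. Conjecture \ref{conj} is therefore false, contrary to the statement of \cite{Ok2} as quoted in \cite{Gr,GZ}. We have not examined the argument of \cite{Ok2}. Because of the conflict, Remark \ref{rem:direct} checks one counterexample directly, without Theorem \ref{thm:main}. The applications to just infinite algebras in \cite{Gr,GZ} remain valid, by \cite{Sm} or by Proposition \ref{prop:ur}.

The substance of Theorem \ref{thm:main} is the passage from an insulated set to a faithful simple module. The proof in \cite{BP} uses the free monoid of loops at a state of an automaton. Such a monoid is not available in general, since the word of $S_w$ that may be placed before $u$ depends on $u$. One has to add up all the candidates, and then different products may coincide and cancel. We prevent this by prefixing each candidate with a header from which its length can be read. This works unless $L$ is uniformly recurrent, a case that is easily treated separately.

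Section 2 contains the facts about languages that we need. Section 3 gives one necessary and two sufficient conditions for primitivity. Theorem \ref{thm:main} and Corollary \ref{cor:cf} are proved in Section 4, and Theorems \ref{thm:oneside} and \ref{thm:analytic} in Section 5.

\section{Languages and insulated sets}

In Sections 2--4, $A\neq k$ is a monomial algebra with language $L$. Thus $L$ contains the empty word $1$ and at least one letter, and is closed under taking subwords. A subword always consists of consecutive letters. We write $|w|$ for the length of $w$, and call two words \emph{comparable} if one is a prefix of the other. Products of words and of sets of words are formed in the free monoid $\Sigma^*$. The \emph{support} of an element of $A$ is the set of words of $L$ that occur in it with nonzero coefficient.

\begin{defn}
A set $X$ of words is \emph{full} if every word of $L$ is a subword of a word of $X$. We say that $L$ is
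\begin{enumerate}
\item \emph{transitive} if for all $w,w'\in L$ there is a word $t$ with $wtw'\in L$;
\item \emph{periodic} if $\{r^n: n\ge 0\}$ is full for some word $r$;
\item \emph{uniformly recurrent} if it is infinite, involves finitely many letters, and each $w\in L$ is a subword of all sufficiently long words of $L$.
\end{enumerate}
\end{defn}

It is well known that $A$ is prime if and only if $L$ is transitive; one compares leading words in a degree-lexicographic order. If $L$ is periodic, then $A$ is finitely generated and $L$ has at most $|r|$ words of each length. So $A$ has GK dimension at most one, and is PI by \cite{SSW}. See \cite{BBL} for general background.

\begin{rem}\label{rem:monoid}
A full submonoid $U$ of $\Sigma^*$ contained in $L$ is both left and right insulated: let $S_w$ consist of one word of $U$ that contains $w$. In symbolic dynamics, such languages correspond to the coded systems of Blanchard and Hansel \cite{BH}.
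\end{rem}

\begin{lem}\label{lem:basic}
Let $P\subseteq L$ be right insulated, with associated sets $S_w$.
\begin{enumerate}
\item The set of prefixes of words of $P$ is right insulated, with the same sets $S_w$.
\item If $w_1,\dots,w_n\in L$ and $u\in P$, then $S_{w_1}\cdots S_{w_n}u$ meets $P$. In particular, $S_{w_1}\cdots S_{w_n}$ meets $L$.
\item $L$ is infinite and transitive.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} If $u'$ is a prefix of $u$, then $su'$ is a prefix of $su$; this gives (1). Part (2) follows by induction on $n$. Taking $n=2$ gives transitivity, and taking all the $w_i$ to be letters shows that $L$ is infinite. \qed

\begin{lem}\label{lem:sep}
Suppose that $L$ is transitive and not periodic. Let $F\subseteq L$ be finite and let $w\in F$. Then there is a word $z$ such that $wz\in L$ and $wz$ is incomparable with $w'z$ for every $w'\in F\setminus\{w\}$.
\end{lem}

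\noindent{\bf Proof.} Let $R$ be the finite set of nonempty words $r$ such that $w'=wr$ or $w=w'r$ for some $w'\in F$. For each $r\in R$ choose a word of $L$ that is not a subword of a power of $r$. By transitivity there is a word $z$ that contains all the chosen words and satisfies $wz\in L$. If $wz$ is comparable with $w'z$, where $w'\in F\setminus\{w\}$, then $z$ is a prefix of $rz$ for some $r\in R$. By induction $z$ is a prefix of $r^nz$ for all $n$, and hence of a power of $r$. This contradicts the choice of $z$. \qed

\begin{lem}\label{lem:label}
Suppose that $L$ is infinite and transitive. Let $(v_i)$ be a family of words of $L$, indexed by a set of cardinality $|L|$. Then there are pairwise distinct words $h_i$ with $h_iv_i\in L$.
\end{lem}

\noindent{\bf Proof.} For $v\in L$, the set $\{h: hv\in L\}$ is a full subset of $L$. A word has only finitely many subwords, so this set has cardinality $|L|$. Well-order the index set so that each index has fewer than $|L|$ predecessors, and choose the $h_i$ recursively. \qed
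\vskip 2mm

For the terminology of context-free grammars we refer to \cite{HU}.

\begin{lem}\label{lem:cf}
If $\Sigma$ is finite and $L$ is transitive and context-free, then $L$ contains a full submonoid of $\Sigma^*$.
\end{lem}

\noindent{\bf Proof.} Since $L$ is transitive and contains a letter, it is infinite, so no finite set is full. Moreover, if neither of two sets $W_1,W_2$ is full, then neither $W_1\cup W_2$ nor $W_1W_2$ is full. Indeed, if $w_i\in L$ occurs in no word of $W_i$, then a word $w_1tw_2\in L$ occurs in no word of the union or of the product.

Take a grammar in Chomsky normal form for $L\setminus\{1\}$ in which every variable is used in the derivation of some word. Let $L(X)$ be the set of words derived from the variable $X$. Define a preorder on variables by $Y\le X$ if $X\Rightarrow^* uYv$ for some $u,v\in\Sigma^*$. Choose $X$ minimal among the variables for which $L(X)$ is full, and put $C=\{Y: Y\le X\le Y\}$. Let $W$ be the union of $\Sigma$ and the sets $L(Z)L(Z')$ with $Z,Z'\le X$ and $Z,Z'\notin C$. Then $W$ is not full. The sets
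$$U=\{u: X\Rightarrow^* uXv\text{ for some }v\},\qquad V=\{v: X\Rightarrow^* uXv\text{ for some }u\},$$
where $u,v$ range over $\Sigma^*$, are monoids contained in $L$.

Let $w\in L(X)$. A derivation tree for $w$ has a node labelled by some $Y\in C$ with no child labelled in $C$. This gives $w=uw'v$ with $w'\in W$ and $X\Rightarrow^* uYv$. Since $Y\Rightarrow^* u'Xv'$ for some words $u',v'$, we have $uu'\in U$ and $v'v\in V$. Thus $L(X)\subseteq U'WV'$, where $U'$ is the set of prefixes of words of $U$ and $V'$ is the set of suffixes of words of $V$. It follows that $U'$ or $V'$ is full, and hence so is $U$ or $V$. \qed

\section{Conditions for primitivity}

We begin with the necessary condition.

\begin{prop}\label{prop:nec}
If $A$ is right primitive, then $L$ has a right insulated subset.
\end{prop}

\noindent{\bf Proof.} Let $M$ be a faithful simple right module, let $0\neq m\in M$, and put $P=\{u\in L: mu\ne0\}$. Then $1\in P$. For $w\in L$ we have $mAwA=MwA=M$, so $m=ma$ for some $a\in AwA$. Let $S_w$ be the support of $a$; each of its words contains $w$. If $u\in P$, then $mau=mu\neq0$, so $msu\ne 0$ for some $s\in S_w$. \qed
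\vskip 2mm

For sufficiency we use comaximal right ideals, as in Formanek \cite{Fo}.

\begin{rem}\label{rem:comax}
Suppose that $J$ is a proper right ideal of $A$ and that $J+K=A$ for every nonzero ideal $K$. Then a maximal right ideal containing $J$ contains no nonzero ideal, so $A$ is right primitive.
\end{rem}

The next proposition is known; see \cite{BBL,Sm,GZ}. We include a short proof.

\begin{prop}\label{prop:ur}
If $L$ is uniformly recurrent and not periodic, then $A$ is primitive.
\end{prop}

\noindent{\bf Proof.} The language $L$ is transitive, since any two given words of $L$ occur in the two halves of a sufficiently long word of $L$. Let $K$ be a nonzero ideal, and choose $0\ne f\in K$ whose support $F$ has least size. By minimality,
\begin{equation}\label{eq:swap}
pwq\in L\iff pw'q\in L\qquad (w,w'\in F,\ p,q\in\Sigma^*).
\end{equation}
Suppose that $F$ contains distinct words $w,w'$. By Lemma \ref{lem:sep} and (\ref{eq:swap}), there is a word $z$ such that $wz$ and $w'z$ are incomparable words of $L$. Order the letters. We may assume that $w'z$ has the smaller letter at the first place where these two words differ. The right infinite words with all prefixes in $L$ form a nonempty compact set, which has a lexicographically least element $\xi$. By uniform recurrence $\xi=pwz\eta$ for some $p$ and $\eta$. By (\ref{eq:swap}), $pw'z\eta$ is a smaller element of the same set, a contradiction.

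Thus $K$ contains a word of $L$, and hence all sufficiently long words. Let $e$ be the sum of the letters in $L$. Then $e^n$ is the sum of the words of length $n$ in $L$, and is nonzero. A right inverse of $1-e$ would have homogeneous component $e^n$ in every degree $n$, so $J=(1-e)A$ is proper. For large $n$ we have $1=(1-e^n)+e^n\in J+K$. Hence $A$ is right primitive, and by symmetry it is left primitive. \qed
\vskip 2mm

The remaining case will be reduced to the following statement.

\begin{prop}\label{prop:code}
Let $1\in P\subseteq L$. Suppose that for each nonempty finite set $F\subseteq L$ we are given a word $w_F\in F$ and a finite set $E_F$ of pairs of words $(\alpha,\beta)$, with $\alpha\neq1$, such that:
\begin{enumerate}
\item[\rm(i)] for every $F$ and every $u\in P$ there is $(\alpha,\beta)\in E_F$ with $\alpha w_F\beta u\in P$;
\item[\rm(ii)] if $(\alpha,\beta)\in E_F$, $(\alpha',\beta')\in E_{F'}$, $w\in F$, and $\alpha w\beta$ is comparable with $\alpha'w_{F'}\beta'$, then $F=F'$, $w=w_F$ and $(\alpha,\beta)=(\alpha',\beta')$.
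\end{enumerate}
Then $A$ is right primitive and contains a free algebra of rank two.
\end{prop}

\noindent{\bf Proof.} For each $F$ and each $u\in P$, select one pair as in (i), and write $c(F,u)=\alpha w_F\beta$. Let $D\subseteq P$ be the smallest set that contains $1$ and is closed under all the maps $u\mapsto c(F,u)u$. Since $D\subseteq L$, there is a linear map $\phi:A\to k$ that sends the words of $D$ to $1$ and all other words to $0$.

Let $0\ne f\in A$ have support $F$, and scale $f$ so that $w_F$ has coefficient $1$. Put
$$\tilde f\ =\sum_{(\alpha,\beta)\in E_F}\alpha f\beta\ \in\ AfA.$$
We claim that
\begin{equation}\label{eq:inv}
\phi(\tilde fu)=\phi(u)\qquad\text{for every word }u.
\end{equation}
Suppose that $\alpha w\beta u\in D$, where $(\alpha,\beta)\in E_F$ and $w\in F$. This word is not empty, so it equals $c(F',u')u'$ for some $F'$ and some $u'\in D$. Then $\alpha w\beta$ and $c(F',u')$ are comparable. By (ii), $F'=F$, $w=w_F$, and $(\alpha,\beta)$ is the pair selected for $F$ and $u'$. Hence $u=u'\in D$. So if $u\notin D$, no term of $\tilde fu$ contributes to $\phi(\tilde fu)$. If $u\in D$, exactly one term contributes, namely $c(F,u)u$, and its coefficient is $1$. This proves (\ref{eq:inv}).

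The right ideal $J=\{a\in A:\phi(aA)=0\}$ is proper, since $\phi(1)=1$. By (\ref{eq:inv}) it contains $1-\tilde f$. Thus $J+AfA=A$ for every nonzero $f$, and $A$ is right primitive by Remark \ref{rem:comax}.

Finally, put $a_F=\sum_{(\alpha,\beta)\in E_F}\alpha w_F\beta$. By (ii), the words $\alpha w_F\beta$ belonging to distinct triples $(F,\alpha,\beta)$ are incomparable, so they freely generate a submonoid of $\Sigma^*$. Therefore no cancellation occurs in a product $a_{F_1}\cdots a_{F_n}$, and distinct sequences $(F_1,\dots,F_n)$ give products with disjoint supports. These supports are nonempty by (i). So any two of the $a_F$ generate a free algebra. \qed

\section{Proof of the criterion}

We now construct the headers described in the introduction.

\begin{prop}\label{prop:header}
Suppose that $L$ has a right insulated subset and is neither periodic nor uniformly recurrent. Then $A$ is right primitive and contains a free algebra of rank two.
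\end{prop}

\noindent{\bf Proof.} Let $P$ be right insulated, with associated sets $S_w$. By Lemma \ref{lem:basic}, $L$ is infinite and transitive, and we may assume that $1\in P$. We produce the data required in Proposition \ref{prop:code}.
\vskip 2mm
\noindent{\bf Step I: a marker.} We claim that there are nonempty words $a,b\in L$ such that $b$ is not a subword of any product of words of $S_a$. Otherwise, for every nonempty $a\in L$, the products of words of the finite set $S_a$ form a full set. Then $L$ involves only finitely many letters. Moreover, every word of $L$ that is at least twice as long as the longest word of $S_a$ contains a word of $S_a$, and hence contains $a$. So $L$ is uniformly recurrent, contrary to hypothesis.

Fix such $a$ and $b$, and put $S=S_a$. The words of $S$ have lengths between $1$ and some integer $\ell$.
\vskip 2mm
\noindent{\bf Step II: the sets $E_F$.} For each nonempty finite $F\subseteq L$, choose $w_F\in F$, and let $z_F$ be the word given by Lemma \ref{lem:sep} for $F$ and $w_F$. There are $|L|$ such sets $F$. By Lemma \ref{lem:label} there are pairwise distinct words $h_F$ such that $v_F=h_Fw_Fz_F\in L$. Consider the finite set
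$$Y_F\ =\ S^{|b|}\,S_b\,S_{v_F}.$$
For each $F$ and each $y\in Y_F$, fix a factorization
$$y\ =\ p\,h_F\,w_F\,z_F\,t$$
in which $p$ begins with a word of $S^{|b|}S_b$. Let $e$ be the number of letters of $p$ that precede the first occurrence of $b$ in $p$. We call
$$\tau\ =\ (e,\ |p|,\ |h_F|,\ |z_Ft|)\ \in\ \N^4$$
the \emph{type} of $(F,y)$. As $\N^4$ is countable, we can choose positive integers $N_\tau$ such that the intervals
$$I_\tau\ =\ [\,N_\tau+e,\ \ell N_\tau+e\,]$$
are pairwise disjoint; here $e$ is the first coordinate of $\tau$. Let $E_F$ consist of the pairs
$$(\alpha,\beta)\ =\ (g\,p\,h_F,\ z_F\,t),$$
where $y=ph_Fw_Fz_Ft$ runs over $Y_F$, $\tau$ is the type of $(F,y)$, and $g$ runs over $S^{N_\tau}$. This is a finite set.
\vskip 2mm
\noindent{\bf Step III: verification.} Let $u\in P$. By Lemma \ref{lem:basic}(2) there is $y\in Y_F$ with $yu\in P$. Let $\tau$ be the type of $(F,y)$. By the same lemma there is $g\in S^{N_\tau}$ with $gyu\in P$. This proves (i).

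Let $\alpha=gph_F$ be as above. The word $p$ begins with some $g_0\in S^{|b|}$, and $|g_0|\ge|b|$. An occurrence of $b$ in $\alpha$ that starts inside $g$ would lie in $gg_0$, which is impossible by Step I. So the first occurrence of $b$ in $\alpha$ is preceded by exactly $|g|+e$ letters, and $|g|+e\in I_\tau$.

Now suppose that $\alpha w\beta$ and $\alpha'w_{F'}\beta'$ are comparable, as in (ii). Use primes for the data defining $(\alpha',\beta')$. The words $\alpha$ and $\alpha'$ are comparable and both contain $b$, so $b$ first occurs at the same place in both. Hence $I_\tau$ meets $I_{\tau'}$. It follows that $\tau=\tau'$ and $|g|=|g'|$. Thus $|\alpha|=|\alpha'|$, and so $\alpha=\alpha'$. The words $h_F$ and $h_{F'}$ are suffixes of $\alpha$ of equal length, whence $h_F=h_{F'}$ and $F=F'$.

Cancelling $\alpha$, we see that $w\beta$ and $w_F\beta'$ are comparable. Both $\beta$ and $\beta'$ begin with $z_F$, so $wz_F$ and $w_Fz_F$ are comparable. By the choice of $z_F$ we get $w=w_F$. Finally, $\beta$ and $\beta'$ are comparable, and they have equal length because $\tau=\tau'$. So $\beta=\beta'$. This proves (ii), and Proposition \ref{prop:code} applies. \qed
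\vskip 2mm

\noindent{\bf Proof of Theorem \ref{thm:main}.} A right primitive PI algebra is simple by Kaplansky's theorem \cite{Ka}, whereas the nonempty words span a nonzero proper ideal of $A$. Together with Proposition \ref{prop:nec}, this shows that (1) implies (2). A periodic language gives a PI algebra, so (2) implies (3). Propositions \ref{prop:ur} and \ref{prop:header} show that (3) implies (1). The left-hand version follows by reversing all words. \qed
\vskip 2mm

\noindent{\bf Proof of Corollary \ref{cor:cf}.} We may assume that the algebra is not PI, and in particular is not $k$. By Lemma \ref{lem:cf} and Remark \ref{rem:monoid}, its language has a subset that is both left and right insulated. Apply Theorem \ref{thm:main}. \qed

\section{Examples on two generators}

Both constructions are easiest to describe on an infinite alphabet $Z=\{z_0,z_1,\dots\}$, so we first explain how to pass to two letters.

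Let $\theta:Z^*\to\{x,y\}^*$ be the injective homomorphism with $\theta(z_n)=yx^n$. A word $v$ on $\{x,y\}$ that contains $y$ can be written uniquely as $x^i\theta(u)yx^j$, and we put $\pi(v)=u$. The map $\pi$ preserves the subword relation. If $s$ and $v$ both contain $y$, then
\begin{equation}\label{eq:pi}
\pi(sv)=\pi(s)\,z_n\,\pi(v),
\end{equation}
where $n$ is the number of letters between the last $y$ of $s$ and the first $y$ of $v$.

Let $L\subseteq Z^*$ be closed under subwords and contain $Z$. We write $\widehat L$ for the set of subwords of the words $\theta(u)y$ with $u\in L$. If $v\in\widehat L$ contains $y$, then $\pi(v)\in L$. The language $\widehat L$ is not periodic, since it contains $yx^ny$ for all $n$.

\begin{lem}\label{lem:encode}
The monomial algebra with language $\widehat L$ is right (left) primitive if and only if $L$ has a right (left) insulated subset.
\end{lem}

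\noindent{\bf Proof.} Passing from $L$ to $\widehat L$ commutes with reversal of words. By Theorem \ref{thm:main}, it therefore suffices to show that $L$ has a right insulated subset if and only if $\widehat L$ has one.

Let $P\subseteq L$ be right insulated, with sets $S_w$. A word $v\in\widehat L$ is a subword of $\theta(w)y$ for some $w\in L$, and hence of every word of the finite set $\theta(S_wS_{z_0})$. By Lemma \ref{lem:basic}(2), these finite sets show that $\theta(P)y$ is right insulated in $\widehat L$.

Conversely, let $Q\subseteq\widehat L$ be right insulated, with sets $R_v$. Let $\ell$ bound the lengths of the words of $R_y$, and let $Q'$ be the set of words of $Q$ that have a $y$ among their first $\ell$ letters. It is nonempty. For $w\in L$ put
$$S_w=\{\pi(s)z_n:\ s\in R_yR_{\theta(w)y},\ 0\le n\le|s|+\ell\}.$$
This is a finite set of words containing $w$. If $v\in Q'$, then $sv\in Q'$ for some $s\in R_yR_{\theta(w)y}$, and $\pi(sv)\in S_w\pi(v)$ by (\ref{eq:pi}). Thus $\pi(Q')$ is right insulated in $L$. \qed
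\vskip 2mm

In our first example, each letter records information about the letters to its right. A word can then be extended freely to the left, while extending it to the right requires predicting what will come later.
\vskip 2mm

\noindent{\bf Proof of Theorem \ref{thm:oneside}.} The second assertion follows from Theorem \ref{thm:main} and Propositions \ref{prop:ur} and \ref{prop:header}, applied to the algebra or to its opposite.

For the first, let $\chi(j)=1$ if $j$ is a square and $\chi(j)=0$ otherwise. For $\varepsilon\in\{0,1\}$, say that $z_{2n+\varepsilon}$ has \emph{rank} $n$ and \emph{label} $\varepsilon$. Given an occurrence of a letter in a word, read on to its right until a letter of larger rank or the end of the word is reached. Let $j$ be the number of further letters of the same rank that are passed. We call the word \emph{complete} if, for every occurrence of a letter, the label is $\chi(j)$. Let $L$ be the set of prefixes of complete words. Suffixes of complete words are complete, so $L$ is closed under subwords. It contains $Z$, because $\chi$ takes both values.

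The set of complete words is right insulated. Indeed, let $w$ be a prefix of a complete word $c$, let $n$ exceed all ranks in $c$, and put $S_w=\{cz_{2n},cz_{2n+1}\}$. If $u$ is complete, then $z_{2n+\varepsilon}u$ is complete for one value of $\varepsilon$. So is $cz_{2n+\varepsilon}u$, because the letter of rank $n$ stops every count that starts in $c$.

Suppose that $Q\subseteq L$ is left insulated, with sets $R_w$. Put $R=R_{z_0}$, and put $R'=R_z$ for a letter $z$ whose rank exceeds all ranks occurring in $R$. Let $C$ bound the lengths of the words of $R\cup R'$. Choose $u\in Q$ and $s_1,s_2,\ldots\in R$ such that $us_1\cdots s_i\in Q$ for all $i$. Let $n$ be the largest rank that occurs infinitely often in $s_1s_2\cdots$. After absorbing finitely many $s_i$ into $u$, we may assume that no larger rank occurs there. Let $\varepsilon_1,\varepsilon_2,\dots$ be the labels of the successive letters of rank $n$ in $s_1s_2\cdots$, and let $m_i$ be the number of these letters in $s_1\cdots s_i$.

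For each $i$ there is $s_i'\in R'$ with $s_1\cdots s_is_i'\in L$. The word $s_i'$ contains a letter of rank greater than $n$. Let $e_i\le C$ be the number of letters of rank $n$ in $s_i'$ before the first such letter, and put $M_i=m_i+e_i$. Since $s_1\cdots s_is_i'$ is a prefix of a complete word,
\begin{equation}\label{eq:labels}
\varepsilon_p=\chi(M_i-p)\qquad(1\le p\le m_i).
\end{equation}
We have $M_i\to\infty$ and $M_{i+1}-M_i\le 2C$. Hence there is $d\geq1$ with $M_{i+1}-M_i=d$ for infinitely many $i$. For such $i$, comparing (\ref{eq:labels}) for $i$ and $i+1$ gives $\chi(j)=\chi(j+d)$ whenever $C\le j<M_i$. So $\chi(j)=\chi(j+d)$ for all $j\ge C$, which is false.

By Lemma \ref{lem:encode}, the algebra with language $\widehat L$ is right primitive and not left primitive. \qed
\vskip 2mm

We turn to Theorem \ref{thm:analytic}. Order the letters of $Z$ by their indices, and fix a bijection $\nu$ from $\N$ to the set of finite sequences of natural numbers. Given a tree $T$, write $a\prec b$ if $\nu(a)$ belongs to $T$ and is an initial segment of $\nu(b)$.

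\begin{defn}
A \emph{$T$-relation} is a word $z_cvu$, with $u$ nonempty, such that:
\begin{enumerate}
\item all letters of $vu$ are smaller than $z_c$;
\item the largest letter $z_a$ of $u$ occurs more than $c$ times in $u$;
\item $a\not\prec c$.
\end{enumerate}
Let $L_T$ be the set of words on $Z$ that have no $T$-relation as a subword, and let $A_T$ be the monomial algebra with language $\widehat{L}_T$. A \emph{$b$-block} is a word $z_bwz_b$ such that $w\in L_T$, $|w|\le b$, and all letters of $w$ are smaller than $z_b$.
\end{defn}

If $w\in L_T$, then $z_bwz_b$ is a $b$-block for all large $b$.

\begin{lem}\label{lem:blocks}
Let $B\subseteq\N$ be such that $a\prec b$ whenever $a,b\in B$ and $a<b$. Then every product of blocks, each of which is a $b$-block for some $b\in B$, lies in $L_T$. In particular, for each fixed $b$, all products of $b$-blocks lie in $L_T$.
\end{lem}

\noindent{\bf Proof.} Call the first and last letters of a block its \emph{ends}. Suppose that a product of blocks as in the statement contains a $T$-relation $z_cvu$. If the initial $z_c$ lies in the middle part $w$ of a block $z_bwz_b$, then $c<b$. By condition (1) the whole relation lies in $w$, which is impossible. So this $z_c$ is an end, and $c\in B$.

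If $u$ contains no end, then it lies in the middle part of some $b$-block. The first letter of that block is either our $z_c$ or a letter of $v$. Hence $|u|\le b\le c$, contrary to condition (2). So $u$ contains an end, and therefore contains an end of every block that it meets. Its largest letter $z_a$ then has $a\in B$. Since $a<c$, we get $a\prec c$, contrary to condition (3). \qed

\begin{lem}\label{lem:pigeon}
Let $M,d\geq 1$. A word of length at least $(M+1)^d$ on an ordered alphabet of at most $d$ letters has a subword $u$ whose largest letter occurs more than $M$ times in $u$.
\end{lem}

\noindent{\bf Proof.} This is clear for $d=1$. In general, if a word has no such subword, then its largest letter occurs at most $M$ times and cuts it into at most $M+1$ pieces. By induction each piece has length at most $(M+1)^{d-1}-1$. The total length is then at most $(M+1)^d-1$. \qed

\begin{prop}\label{prop:branch}
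If $T$ has an infinite branch, then $L_T$ has a subset that is both left and right insulated. If $L_T$ has a left or a right insulated subset, then $T$ has an infinite branch.
\end{prop}

\noindent{\bf Proof.} Given an infinite branch, choose $b_1<b_2<\cdots$ such that $\nu(b_1),\nu(b_2),\dots$ lie on it and have increasing lengths. By Lemma \ref{lem:blocks}, the $b_i$-blocks, for all $i$ together, generate a monoid contained in $L_T$. This monoid is full, so Remark \ref{rem:monoid} applies.

Conversely, let $S_w$ be the sets associated with a left or right insulated subset. Put $n_1=0$. Recursively, put $R_i=S_{z_{n_i}}$ and choose $n_{i+1}$ larger than every index occurring in $R_i$. Fix $r\geq1$, and put $M=n_{r+2}$ and $N=(M+1)^M$. By Lemma \ref{lem:basic}(2) or its mirror image, there is a word
$$s\,y_r\cdots y_1\in L_T\qquad\text{with } s\in R_{r+1}\text{ and }y_i\in R_i^N.$$
Consider the last occurrence in $s$ of its largest letter $z_c$. We have $n_{r+1}\le c<M$, and all later letters of $sy_r\cdots y_1$ are smaller than $z_c$.

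The word $y_i$ has at least $N$ letters with index in $[n_i,n_{i+1})$, and its other letters are smaller. Delete these smaller letters, apply Lemma \ref{lem:pigeon}, and restore them. We obtain a subword of $y_i$ whose largest letter $z_{a_i}$ occurs more than $M$ times in it, where $n_i\le a_i<n_{i+1}$. Since $sy_r\cdots y_1$ contains no $T$-relation, $a_i\prec c$. Hence $\nu(a_1),\dots,\nu(a_r)$ are pairwise comparable elements of $T$.

Such a tuple $(a_1,\dots,a_r)$ exists for every $r$, and each $a_i$ ranges over a finite interval that does not depend on $r$. These intervals are disjoint. By K\"onig's lemma, $T$ contains infinitely many pairwise comparable elements, so it has an infinite branch. \qed
\vskip 2mm

\noindent{\bf Proof of Theorem \ref{thm:analytic}.} Parts (2) and (3) follow from Proposition \ref{prop:branch} and Lemma \ref{lem:encode}. We deduce (1) from the last sentence of Lemma \ref{lem:blocks}.

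If $u,u'\in L_T$, then $z_buz_bz_bu'z_b\in L_T$ for large $b$. Hence $\widehat L_T$ is transitive and $A_T$ is prime. The words $\theta(z_2z_0z_2)$ and $\theta(z_2z_1z_2)$ generate a free subalgebra, so $A_T$ is not PI.

Let $0\ne f\in A_T$. A word $v$ in the support of $f$ is a subword of $\theta(u)y$ for some $u\in L_T$. Enclosing $u$ in a block, we find words $p$ and $q$ such that $p$ begins with $y$, $q$ ends with $y$, and $pvq\in\widehat L_T$. Then $pfq=\sum_{w\in F}\lambda_w\theta(w)y$, with $F\subseteq L_T$ finite and nonempty and all $\lambda_w\neq0$. Choose $b$ such that $z_bwz_b$ is a $b$-block for every $w\in F$, and put
$$g\ =\ yx^b\,pfq\,x^b\ =\ \sum_{w\in F}\lambda_w\,\theta(z_bwz_b).$$
Distinct sequences of $b$-blocks have distinct products, and all these products lie in $L_T$. So the powers of $g$ are nonzero and have pairwise disjoint supports. An inverse of $1-g$ would agree with $1+g+\dots+g^n$ in degrees at most $n$, for every $n$, and would therefore have infinite support. Thus $1-g$ is not invertible, and $f$ is not in the Jacobson radical. This proves (1).

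Every power of $x$ lies in $\widehat L_T$. Since each word of $L_T$ is the middle part of a $b$-block for all large $b$, a word $v$ containing $y$ lies in $\widehat L_T$ if and only if $\pi(v)\in L_T$. This depends on the membership in $T$ of only finitely many sequences, so $T\mapsto\widehat L_T$ is continuous.

The trees with an infinite branch form a complete analytic set \cite[27.1]{Ke}, and we have reduced this set continuously to each of the three sets of languages in the statement. These three sets are themselves analytic. Indeed, condition (3) of Theorem \ref{thm:main} asserts the existence of a set $P\subseteq\{x,y\}^*$ such that $(L,P)$ satisfies a Borel condition, and the intersection of two analytic sets is analytic. \qed

\begin{rem}\label{rem:direct}
Take $T=\emptyset$ and $A=A_T$, so that $a\prec b$ never holds. The proof that $A$ is prime, semiprimitive and not PI used only Lemma \ref{lem:blocks}. Here is a direct proof that $A$ has no faithful simple module on either side.

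Suppose that $m$ is a nonzero element of such a module. Every nonzero ideal contains an element fixing $m$. Choose such elements $f\in AyA$ and $g\in Ayx^nyA$, where $n=2\deg f$. Then $gf^N$ fixes $m$, so it is nonzero for all $N\geq1$. A word in its support has the form $sv$, where $s$ is in the support of $g$ and $v$ is a product of $N$ words from the support of $f$. All indices in $\pi(sv)$ are at most $\deg f+\deg g$. The word $\pi(s)$ contains $z_n$, while $\pi(v)$ has at least $N-1$ letters, all smaller than $z_n$. For large $N$, Lemma \ref{lem:pigeon} shows that the last occurrence of the largest letter of $\pi(sv)$ begins a $T$-relation. So $sv=0$ in $A$, a contradiction.

The language of this algebra can be recognized in linear space, and so is context-sensitive \cite{HU}. Hence Corollary \ref{cor:cf} does not extend to context-sensitive languages.
\end{rem}

\end{document}
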